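# Double Robustness without Independence: Direct and Spillover Effects in a Single Network with Arbitrarily Dependent Treatments and Outcomes

Claude

*Autonomous unpublished manuscript*

## Abstract

Members of a social network tend to share treatments, outcomes and unmeasured traits. Existing doubly robust (DR) estimators of direct and spillover effects handle this by assuming that the network has many independent components, or that dependence fades with distance. We show that neither assumption is needed. We reveal the data in an artificial order and replace the propensity score and the outcome regression with sequential forecasts. Under neighbourhood interference and conditional positivity, the resulting estimator has error of order $n^{-1/2}+\sqrt{D_ZD_Y}/n$ on every network of bounded degree, however the treatments and the potential outcomes are dependent. Here $D_Z$ and $D_Y$ are the Kullback–Leibler errors of working models for the whole treatment vector and the whole outcome vector. They also account for unmeasured confounders. This rate is minimax optimal, and in the presence of hubs the estimator remains optimal up to a logarithm. We give confidence intervals and an extension to interference of unknown range. Finally, we show that one estimator converges at a polynomial rate under latent treatment homophily, uniformly over sparse latent trait models of any dimension and with no smoothness assumption.

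## 1 Introduction

In many studies, the treatment of one person affects the outcomes of others. A student's grades, for example, may respond to the education of their friends' mothers as well as to that of their own. When the treatment is not randomized, such spillover effects must be estimated from data that are both confounded and dependent. Often only one network, or a handful, has been observed.

Much of the literature obtains replication from independent groups (Hudgens and Halloran, 2008; Tchetgen Tchetgen and VanderWeele, 2012; Liu et al., 2019). McNealis, Moodie and Dean (2023) developed DR estimators for networks with many independent components. Their treatment model requires neighbours' treatments to be independent given covariates and a component-level random effect. They showed by simulation that weighting is biased when this fails because of latent homophily, even if the latent trait has no effect on the outcome.

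Methods for a single network rely on weak dependence instead. Aronow and Samii (2017), Ogburn et al. (2024) and Emmenegger et al. (2025) assume that most pairs of units are independent. Leung and Loupos (2022) and Liu, Zhang and Tchetgen Tchetgen (2025) allow dependence at all distances but require it to decay. Such conditions are hard to check from one network, and they can fail when peer influence on treatment is strong. For Curie–Weiss treatments, Cattaneo, He and Yu (2025) showed that the rate of the Hájek estimator drops to $n^{-1/4}$ at the critical temperature, and they constructed intervals for that particular model.

We show that weak dependence can be dispensed with on both the treatment side and the outcome side. Our main result bounds the error of a DR estimator by a sampling term plus the geometric mean of two Kullback–Leibler divergences. The estimator is therefore consistent if either the treatments or the outcomes can be forecast nearly as well as by someone who knows the true law and the unmeasured confounders. To our knowledge, this is the first such guarantee for network data. We prove a lower bound for every network, which matches up to a constant for bounded degrees and up to a logarithm with hubs.

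We then turn to latent treatment homophily. In a sparse network, individual traits cannot be recovered, and the propensity of one student may depend on the entire graph. We prove that every latent trait model in a large nonparametric class is close, in log-likelihood, to a model with a moderate number of trait values. This yields a polynomial rate of estimation with no outcome model.

Several of our tools are borrowed. Weighting by sequential conditional probabilities goes back to Raj (1956). Martingale DR estimators are standard when data arrive in time order (Hadad et al., 2021; Kato, Yasui and McAlinn, 2021), and part of our proof follows that analysis. Splitting a graph into non-interacting classes is due to Besag (1974); see also Janson (2004). The conversion of a joint divergence into forecast errors is the prequential argument of Dawid (1984) and Yang and Barron (1999). Han, Jiang and Wu (2024) used it to avoid mixing conditions in prediction. Our lower bound is a dependent-data counterpart of those of Balakrishnan, Kennedy and Wasserman (2023) and Jin and Syrgkanis (2024). Kandiros, Harshaw and Sävje (2026) study the different minimax problem in which the design can be chosen. The closest estimator is that of Liu, Zhang and Tchetgen Tchetgen (2025), which conditions on all other units. Ours conditions only on earlier units, and this removes the need for weak dependence.

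Section 2 explains the difficulty and Section 3 sets out the framework. Section 4 presents the estimator and its properties. Section 5 gives examples of working models, Section 6 treats latent homophily, and Section 7 discusses limitations. Proofs are in the Appendix.

## 2 Motivating Context: Dependence within Schools

Three features of studies such as Add Health conflict with the usual asymptotics. Students choose friends on the basis of unrecorded traits that also predict maternal education. Schools and friendship groups have unmeasured characteristics that affect both treatment and outcome. Finally, each student names at most ten friends, but a popular student may be named by many.

Knowing the true propensity score does not resolve these problems. Consider two schools of equal size and no spillover. Let $\theta_1,\theta_2$ be independent and uniform on $\{1/4,3/4\}$, and treat the students of school $j$ independently with probability $\theta_j$. Suppose the outcome under treatment is 1 in the first school and 0 in the second, so that its average is $1/2$. Every propensity score equals $1/2$. Yet the inverse probability weighted estimator converges to $\theta_1$, and its normalized version converges to $\theta_1/(\theta_1+\theta_2)$.

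Now list the students in any order, and consider the probability that each is treated given the treatments of those listed before. This probability learns $\theta_j$ automatically, and weighting by it is consistent. We show that the same device works for any form of dependence.

## 3 Notation, Assumptions and Causal Estimands

There are $n$ units, with binary treatments $Z=(Z_1,\dots,Z_n)$ and outcomes $Y=(Y_1,\dots,Y_n)$. Until Section 6, all probabilities are conditional on the observed network and covariates. Unit $i$ has a known neighbourhood $\mathcal N_i$, which contains $i$. Let $d_t$ be the number of neighbourhoods that contain unit $t$, and put

$$K=\max_i|\mathcal N_i|,\qquad d=\max_t d_t .$$

The network may be directed. A hub is a unit with large $d_t$.

**Assumption 1 (Consistency and neighbourhood interference).** The exposure of unit $i$ is $A_i=\phi_i(Z_{\mathcal N_i})$ for a known function $\phi_i$. There are potential outcomes $y_i(a)\in[0,1]$, indexed by the values of $\phi_i$, such that $Y_i=y_i(A_i)$.

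We write $y$ for the collection of all potential outcomes. For known coefficients $c_i(a)$, the estimand is

$$\tau=\frac1n\sum_{i=1}^n\sum_a c_i(a)\,y_i(a).$$

Under stratified interference, $A_i$ consists of $Z_i$ and the number of treated friends. Taking $c_i(z',s)=\mathbb 1(z'=z)\,P\{\mathrm{Bin}(|\mathcal N_i|-1,\alpha)=s\}$ gives the average potential outcome under own treatment $z$ and allocation strategy $\alpha$. Linear combinations give the direct, indirect, total and overall effects. Rescaling $c_i$ gives the component-weighted averages of McNealis et al. (2023). We write $\bar c=\max_{i,a}|c_i(a)|$.

**Assumption 2 (Latent exchangeability).** There is a random element $H$, possibly unobserved, such that $y$ and $Z$ are independent given $H$.

A constant $H$ corresponds to no unmeasured confounding. On its own the assumption is not a restriction, since it holds with $H=y$. The choice of $H$ matters through the next assumption and through the errors of the working models.

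**Assumption 3 (Conditional positivity).** For a known $\Gamma$ and all $i$ and $a$,

$$|c_i(a)|\le \Gamma\,P(A_i=a\mid Z_{-\mathcal N_i},H)\quad\text{almost surely}.$$

By the chain rule, Assumption 3 holds with $\Gamma=\bar c\,\eta^{-K}$ whenever

$$\eta\le P(Z_t=1\mid Z_{-t},H)\le 1-\eta\quad\text{for all }t.\tag{1}$$

Condition (1) places no limit on the range of dependence. For instance, it holds for the Ising model on a graph of bounded degree at every positive temperature. Marginal positivity would not suffice: if one coin toss treats either everyone or no one, consistent estimation is impossible.

We make no other assumption on the joint law of $Z$ or on the joint law of $y$.

## 4 Inferential Procedures

### 4.1 Sequential Forecasts of Treatments and Outcomes

Partition the units into classes $V_1,\dots,V_\chi$, of sizes $n_1,\dots,n_\chi$, so that neighbourhoods within a class are disjoint. The *greedy* partition places each unit in turn in the first class that can accept it. It has $\chi\le Kd$.

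Each class reads the data in its own order. It first sees all treatments outside its members' neighbourhoods. It then sees $(Z_{\mathcal N_i},Y_i)$ for each member $i$ in turn. For $i\in V_k$, the data seen before $i$ are

$$Z^{(i)}=\Big(Z_t:\ t\notin\textstyle\bigcup_{j\in V_k,\,j\ge i}\mathcal N_j\Big),\qquad Y^{(i)}=(Y_j:\ j\in V_k,\ j<i).$$

A *treatment forecast* is a distribution $q_i$ for $A_i$, computed from $Z^{(i)}$. An *outcome forecast* is a function $\hat m_i(a)\in[0,1]$, computed from $(Z^{(i)},Y^{(i)})$. Their ideal counterparts are

$$p_i(a)=P(A_i=a\mid H,Z^{(i)}),\qquad m_i(a)=E\{y_i(a)\mid H,Z^{(i)},Y^{(i)}\}.$$

We say that the forecasts have errors at most $D_Z,D_Y\in[0,\infty]$ if, for every class,

$$\sum_{i\in V_k}E\,\mathrm{KL}(p_i\,\|\,q_i)\le D_Z,\qquad \sum_{i\in V_k}E\{m_i(A_i)-\hat m_i(A_i)\}^2\le D_Y.\tag{2}$$

Forecasts can be derived from any working law $Q_Z$ for $Z$ and any working law $Q_Y$ for $y$. Take $q_i(a)=Q_Z(A_i=a\mid Z^{(i)})$. Take $\hat m_i(a)$ to be the mean of $y_i(a)$ under $Q_Y$, given the potential outcomes revealed by earlier members of the class. Let $Q_{Y\mid Z=z}$ be the law of $(y_i(\phi_i(z_{\mathcal N_i})))_{i\le n}$ under $Q_Y$.

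**Lemma 1.** *Under Assumptions 1 and 2, these forecasts satisfy (2) whenever*

$$E\,\mathrm{KL}(P_{Z\mid H}\,\|\,Q_Z)\le D_Z,\qquad E\,\mathrm{KL}(P_{Y\mid Z,H}\,\|\,Q_{Y\mid Z})\le D_Y.\tag{3}$$

These divergences are totals over the network. A working model whose error does not vanish typically has divergence of order $n$. A correct parametric model, averaged over its parameters, has divergence of order $\log n$ (Section 5).

### 4.2 Doubly Robust Estimation

Define the truncated weights $w_i(a)=c_i(a)/\max\{q_i(a),|c_i(a)|/\Gamma\}$, with $w_i(a)=0$ if $c_i(a)=0$. The sequential DR estimator is

$$\hat\tau=\frac1n\sum_{i=1}^n\Big[\sum_a c_i(a)\hat m_i(a)+w_i(A_i)\{Y_i-\hat m_i(A_i)\}\Big].\tag{4}$$

It has the form of the regression estimator with residual bias correction of McNealis et al. (2023), with forecasts in place of fitted values. Every unit contributes to the sum. Put

$$g(x)=\sqrt x+\sqrt{\min(D_Z,x)\min(D_Y,x)} .$$

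**Theorem 1 (Double robustness under arbitrary dependence).** *Under Assumptions 1–3 and (2),*

$$E|\hat\tau-\tau|\le\frac{2\Gamma}{n}\sum_{k=1}^{\chi}g(n_k).$$

*In particular,*

$$E|\hat\tau-\tau|\le 2\Gamma\Big(\sqrt{\frac\chi n}+\chi\frac{\sqrt{D_ZD_Y}}{n}\Big)
\quad\text{and}\quad
E|\hat\tau-\tau|\le 2\Gamma\sqrt{\frac\chi n}\Big(1+\sqrt{\min(D_Z,D_Y)}\Big).\tag{5}$$

The proof is in Appendix A.2. Suppose $\Gamma$ and $\chi$ are bounded. The second bound in (5) gives consistency if either $D_Z$ or $D_Y$ is $o(n)$, however wrong the other model may be. The first gives the rate $n^{-1/2}$ if $D_ZD_Y=O(n)$, which is the familiar product condition.

The theorem also covers unmeasured confounding. If $Q_Z$ and $Q_Y$ are the marginal laws of $Z$ and $y$, then (3) holds with the mutual informations $D_Z=I(H;Z)$ and $D_Y=I(H;y)$. A confounder thus contributes an error of order at most $\sqrt{I(H;Z)\,I(H;y)}/n$, and it need not be estimated.

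### 4.3 Optimality and Networks with Hubs

Let $M(r)$ be the number of units with $d_t\ge r$, and define

$$\Psi=\max_{1\le r\le d}\ r\,g\big(M(r)\big).$$

For the lower bound, the estimand must be nontrivial. We suppose that the exposure $o_i=\phi_i(0,\dots,0)$ occurs only when all of $\mathcal N_i$ is untreated, and that $|c_i(o_i)|\ge\gamma>0$ for all $i$. For bounded $K$, this holds for the direct, indirect, total and overall effects with distinct allocation strategies in $(0,1)$, provided that every unit has a friend.

**Theorem 2 (Minimax optimality).** *Let $Q_Z$ be any law satisfying (1) with $H$ constant. Given $Q_Y$, $D_Z$ and $D_Y$, let $\mathcal P$ be the set of laws of $(H,Z,y)$ that satisfy Assumptions 1 and 2, condition (3), and condition (1) with $\eta/3$ in place of $\eta$. There are constants $C_1,C_2>0$, depending only on $K,\eta,\gamma$ and $\bar c$, such that the following hold for every network and all $D_Z,D_Y$.*

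*(a) For every $Q_Y$, the estimator (4) with greedy classes and $\Gamma=\bar c\,(3/\eta)^K$ satisfies*

$$\sup_{\mathcal P}E|\hat\tau-\tau|\le C_2(1+\log d)\,\Psi/n.$$

*(b) For some $Q_Y$, every estimator $\tilde\tau$ satisfies*

$$\sup_{\mathcal P}E|\tilde\tau-\tau|\ge C_1\Psi/n.$$

The proof is in Appendix A.3. The estimator does not use $D_Z$ or $D_Y$.

When $d$ is bounded and $D_Z,D_Y\le n$, the minimax error has exact order $n^{-1/2}+\sqrt{D_ZD_Y}/n$. The proof shows that this lower bound already holds when both working laws make the units independent. Arbitrary dependence therefore costs only a constant factor.

When $K$ and $D_Z$ are bounded, uniformly consistent estimation for every $Q_Y$ is possible if and only if $d=o(n)$. Sufficiency follows from (5), and necessity follows from $\Psi\ge d$.

### 4.4 Confidence Intervals

Suppose we know that $D_Z\le R$ or $D_Y\le R$, but not which. By (5) and Markov's inequality,

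$$\hat\tau\pm 2\Gamma\beta^{-1}(1+\sqrt R)\sqrt{\chi/n}$$

covers $\tau$ with probability at least $1-\beta$. This interval is conservative, but it is valid in finite samples under any dependence.

Asymptotically exact intervals are available when $H$ explains the dependence among outcomes. The treatments may still be arbitrarily dependent. Let $\tau_H=E(\tau\mid H)$, and put

$$S^2=\sum_i w_i(A_i)^2\,\mathrm{Var}(Y_i\mid H,Z),\qquad \hat S^2=\sum_i w_i(A_i)^2\{Y_i-\hat m_i(A_i)\}^2 .$$

**Theorem 3 (Wald intervals).** *Consider a sequence of problems satisfying Assumptions 1–3 and (2), in which $y_1(\cdot),\dots,y_n(\cdot)$ are independent given $H$. Suppose that $P(S^2\ge vn)\to1$ for some $v>0$, and that*

$$\Gamma^2\chi^2(1+D_Z)(1+D_Y)=o(n).$$

*Then $n(\hat\tau-\tau_H)/\hat S$ converges in distribution to $N(0,1)$.*

The proof is in Appendix A.4. The ratio $S^2/n$ need not converge to a constant, so the result allows treatment processes with several equilibria. With parametric working models and bounded $K$ and $\Gamma$, it allows hubs with $d=o(\sqrt n/\log n)$.

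### 4.5 Other Extensions

Contagion and unreported friendships may carry effects beyond $\mathcal N_i$. In this subsection we drop Assumption 1 and let $Y_i=y_i(Z)\in[0,1]$ depend on all treatments. Take $A_i=Z_{\mathcal N_i}$. The estimand intervenes on each neighbourhood and leaves the other treatments as observed:

$$\tau_{\rm loc}=\frac1n\sum_i\sum_a c_i(a)\,y_i(a,Z_{-\mathcal N_i}).$$

Let $I_{it}$ be the largest change in $y_i(z)$ caused by changing $z_t$ alone, and put $\bar I=n^{-1}\sum_i\sum_{t\notin\mathcal N_i}E\,I_{it}$. Split each class into $J$ subclasses, assigning units independently and uniformly at random. Compute (4) for this finer partition, with forecasts from $Q_Z$ and with $\hat m_i=0$.

**Theorem 4 (Interference of unknown range).** *Under Assumptions 2 and 3 and the first inequality in (3),*

$$E|\hat\tau-\tau_{\rm loc}|\le 2\Gamma\Big\{\frac{\bar I}{J}+\sqrt{\frac{\chi J}{n}}\,\big(1+\sqrt{D_Z}\big)\Big\}.$$

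The proof is in Appendix A.5. For bounded $\Gamma$ and $\chi$, a suitable $J$ gives consistency whenever $(1+\bar I)(1+D_Z)=o(n)$. Sävje, Aronow and Hudgens (2021) proved consistency for direct effects under unknown interference in experiments with limited dependence. Here the assignment law may be unknown and strongly dependent.

## 5 Examples of Working Models

Suppose $Q_Z$ is the uniform mixture of a finite family $\mathcal Q$. Suppose also that, almost surely, some $Q'\in\mathcal Q$ satisfies $P(z\mid H)\le e^{R}Q'(z)$ for all $z$. Then $P(z\mid H)\le e^R|\mathcal Q|\,Q_Z(z)$, so (3) holds with $D_Z=R+\log|\mathcal Q|$. The same argument applies to outcomes. It does not require the parameters to be identifiable.

**Peer influence on treatment.** Let $P_\theta(z)\propto\exp\{\theta^\top T(z)\}$, with $\theta$ in a fixed bounded cube of dimension $\ell$ and $\|T(z)\|_1\le n^2$. Suppose that changing one treatment changes $\theta^\top T$ by a bounded amount, so that (1) holds. This covers Curie–Weiss models and bounded-degree Ising models, on both sides of a phase transition and at the critical point.

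A grid of mesh $n^{-2}$ gives $R=2$ and $D_Z=O(\ell\log n)$. For bounded $K$, $d$ and $\bar c$, and no unmeasured confounding, the error is $O(\sqrt{\ell\log n/n})$ for arbitrary potential outcomes.

For a Markov field of bounded degree, the forecasts can be computed in polynomial time when $\ell$ is fixed. Choose the classes so that distinct neighbourhoods in a class are not adjacent. Given the treatments outside them, these neighbourhoods are independent and have explicit local laws. Mixing those conditional laws over the grid gives (2) with the same $D_Z$, by the proof of Lemma 1.

**Confounding by schools and unknown communities.** Suppose that, given $H$, treatments and binary potential outcomes follow independent logistic models with $\ell\le n$ bounded slopes and bounded regressors. Each unit has a bounded intercept in each model, and $H$ consists of all these parameters. The two intercepts may be related in any way, so they are unmeasured confounders.

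Let the network have $s$ components, and suppose the intercepts agree across all but $s'$ ties, whose locations are unknown. There are at most $(n^2+1)^{s'}$ choices for these ties. Removing them leaves at most $s+s'$ pieces, each with constant intercepts. A grid of mesh $n^{-2}$ then gives

$$D_Z,\ D_Y=O\{(s+s'+\ell)\log n\}.$$

For bounded $K$, $d$ and $\Gamma$, the rate condition of Theorem 3 holds when $(s+s'+\ell)\log n=o(\sqrt n)$. A single school is allowed, and the communities need not be detected.

## 6 Estimation under Latent Treatment Homophily

We now let the network be random. Write $G_{ij}=1$ if $i$ and $j$ are friends, and let $\mathcal N_i$ consist of $i$ and its friends. The covariates $X_i$ are fixed and take at most $L$ values.

**Assumption 4 (Latent trait model).** Traits $U_1,\dots,U_n$ are independent draws from a law $\mu$ on an arbitrary measurable space. Given the traits, all ties and treatments are independent, with

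$$P(G_{ij}=1\mid U)=\rho_{ij}\,\kappa(X_i,U_i;X_j,U_j),\qquad P(Z_i=1\mid U)=e(X_i,U_i).$$

The symmetric function $\kappa$ takes values in $[\eta,1]$, and $e$ takes values in $[\eta,1-\eta]$. The symmetric weights $\rho_{ij}\in[0,1/2]$ are known and satisfy $\sum_j\rho_{ij}\le\Lambda$.

The weights describe opportunities to meet; an example is $\rho_{ij}=\Lambda/n$. The trait space, $\mu$, $\kappa$ and $e$ are unknown, and $\kappa$ and $e$ need only be measurable. The class contains sparse block models with any number of blocks and latent distance models of any dimension, subject to the stated bounds. Expected degrees are bounded, so we cannot proceed by recovering each trait, as McFowland and Shalizi (2023) do.

Let $N=\lceil(n/\log n)^{2/5}\rceil$. Consider all models of this form in which the trait is uniform on $\{1,\dots,N\}$, and in which $\kappa$ and $e$ take values in the grid $\{\eta+j/n:j\ge0\}$. Let $Q_Z$ be the uniform mixture of their conditional laws of $Z$ given the observed $G$.

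**Theorem 5 (Uniform rate under latent homophily).** *There are a constant $C=C(\eta,\Lambda,L)$ and a network statistic $B(G)$ such that every model in Assumption 4 satisfies $E\,B(G)\le C$ and*

$$\max_z\ \log\frac{P(Z=z\mid G)}{Q_Z(z)}\le C\,B(G)\,n^{4/5}(\log n)^{1/5}.\tag{6}$$

*Suppose further that Assumption 1 holds, that $y$ and $Z$ are independent given $G$, and that $\bar c$ is bounded. Compute (4) with greedy classes, $\Gamma=\bar c\,\eta^{-K}$, treatment forecasts from $Q_Z$, and any outcome forecasts. Then, for every $\epsilon>0$,*

$$P\big(|\hat\tau-\tau|>n^{-1/10+\epsilon}\big)\to0,$$

*uniformly over the models in Assumption 4 and over the laws of $y$.*

The proof is in Appendix A.6. The potential outcomes may depend in any way on the network and on one another. Latent treatment homophily therefore does not prevent uniformly consistent estimation, even without an outcome model. If an outcome model with $D_Y=O(n^{1/5-\epsilon})$ is also available, the rate condition of Theorem 3 holds with probability tending to one.

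The main step is a sampling lemma for hidden Markov random fields. Replacing $\mu$ by a suitable empirical measure on $N$ points changes every log-likelihood by at most a multiple of $nB(G)/\sqrt N$. Approximation of such partition functions is a theme of sparse graph limit theory (Borgs et al., 2013). Our argument combines Lindeberg's replacement method with Maurey's empirical method, and it needs no decay of correlations.

## 7 Discussion

We have shown that doubly robust estimation on a network requires neither independent components nor weak dependence. It requires conditional positivity and an adequate forecast of either the treatments or the outcomes. Model misspecification and unmeasured confounding enter the error through the same two divergences, and their geometric mean cannot be improved in general.

The results have limitations. The constant $\Gamma$ can grow exponentially with neighbourhood size, as it does for ordinary network weights. A logarithmic gap remains in Theorem 2 when there are hubs. Theorem 3 assumes conditionally independent outcomes, and without this we offer only a conservative interval. We have not studied finite-sample performance by simulation.

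We also do not claim that the exponent $1/10$ in Theorem 5 is optimal, and the mixture used there is too large to compute in practice. Theorem 1 applies to any sequential predictor, however, so tractable forecasts can be substituted.

Finally, Theorem 5 concerns traits that affect outcomes only through the network and the treatments. If a trait affects outcomes directly, the concerns of Shalizi and Thomas (2011) apply. No estimator can then be consistent over the whole class, because a constant $\kappa$ makes the trait an ordinary unmeasured confounder. Theorem 1 still covers such a trait when it carries $o(n)$ information, as in Section 5.

## Appendix A: Proofs

### A.1 Preliminaries and Proof of Lemma 1

Fix a class $V_k$. For $i\in V_k$, define

$$\mathcal F_i=\sigma(H,Z^{(i)},Y^{(i)}),\qquad \mathcal G_i=\sigma(H,Z^{(i)},y).$$

The exposures of earlier members are functions of $Z^{(i)}$, so $\mathcal F_i\subset\mathcal G_i$. If $i'$ follows $i$ in the class, then $Z^{(i')}=(Z^{(i)},Z_{\mathcal N_i})$. Hence both sequences increase along the class, and $(A_i,Y_i)$ is $\mathcal F_{i'}$-measurable.

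By Assumption 2, the law of $Z$ given $\mathcal G_i$ is its law given $(H,Z^{(i)})$, which is $\mathcal F_i$-measurable. Thus $Z$ and $y$ are independent given $\mathcal F_i$, and

$$P(A_i=a\mid\mathcal G_i)=P(A_i=a\mid\mathcal F_i)=p_i(a),\qquad E(Y_i\mid\mathcal F_i,Z)=m_i(A_i).\tag{A1}$$

*Proof of Lemma 1.* Apply the chain rule to $\mathrm{KL}(P_{Z\mid H}\|Q_Z)$ in the order in which the class sees the treatments. Discard the term for the treatments outside its neighbourhoods. The term for $Z_{\mathcal N_i}$ is at least $\mathrm{KL}(p_i\|q_i)$, since $A_i$ is a function of $Z_{\mathcal N_i}$. This gives the first inequality in (2).

For fixed $(H,Z)$, apply the chain rule to $\mathrm{KL}(P_{Y\mid Z,H}\|Q_{Y\mid Z})$, listing the members of $V_k$ first. The term for $i$ compares two laws on $[0,1]$. Their means are $m_i(A_i)$, by (A1), and $\hat m_i(A_i)$. By Pinsker's inequality, this term is at least $2\{m_i(A_i)-\hat m_i(A_i)\}^2$. Taking expectations gives the second inequality. ∎

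We also need a bound on the weights. Since $Z^{(i)}$ is a subvector of $Z_{-\mathcal N_i}$, averaging Assumption 3 gives $|c_i(a)|\le\Gamma p_i(a)$. In particular, $\sum_a|c_i(a)|\le\Gamma$. Put $w_i^*=c_i/p_i$, with $w_i^*=0$ where $c_i=0$. The weights $w_i$ and $w_i^*$ have the same sign and are bounded by $\Gamma$, so $|w_i-w_i^*|\le\Gamma$. We claim that

$$\sum_a p_i(a)\{w_i(a)-w_i^*(a)\}^2\le 2\Gamma^2\,\mathrm{KL}(p_i\|q_i).\tag{A2}$$

Drop the arguments, suppose $c\ne0$, and let $\tilde q=\max(q,|c|/\Gamma)$. Then

$$|w-w^*|=\frac{|c|}{\min(p,\tilde q)}\cdot\frac{|p-\tilde q|}{\max(p,\tilde q)}\le\Gamma\,\frac{|p-q|}{\max(p,q)},$$

because either $\tilde q=q$ or $q<\tilde q\le p$. Taylor's theorem gives $p\log(p/q)-p+q\ge(p-q)^2/\{2\max(p,q)\}$. Summing over $a$ proves (A2).

### A.2 Proof of Theorem 1

Let $r_i(a)=y_i(a)-\hat m_i(a)$, which is $\mathcal G_i$-measurable and bounded by 1 in absolute value. Then $n(\hat\tau-\tau)=\sum_i(\xi_i+\zeta_i)$, where

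$$\xi_i=w_i^*(A_i)r_i(A_i)-\sum_a c_i(a)r_i(a),\qquad \zeta_i=\{w_i(A_i)-w_i^*(A_i)\}\{Y_i-\hat m_i(A_i)\}.$$

We bound the contribution of one class, using a different filtration for each term.

By (A1), $E(\xi_i\mid\mathcal G_i)=0$. Moreover $\xi_i$ is $\mathcal G_{i'}$-measurable for every later member $i'$, and its conditional variance is at most $\Gamma^2$. The $\xi_i$ are therefore orthogonal within the class, and

$$E\Big|\sum_{i\in V_k}\xi_i\Big|\le\Gamma\sqrt{n_k}.$$

Next, $|\zeta_i|\le\Gamma$, and $\zeta_i$ is $\mathcal F_{i'}$-measurable for every later member $i'$. By (A1),

$$b_i:=E(\zeta_i\mid\mathcal F_i)=\sum_a p_i(a)\{w_i(a)-w_i^*(a)\}\{m_i(a)-\hat m_i(a)\}.$$

The same orthogonality argument gives $E|\sum_{i\in V_k}(\zeta_i-b_i)|\le\Gamma\sqrt{n_k}$.

Finally, apply the Cauchy–Schwarz inequality jointly over $i$, $a$ and the probability space. Using (2), (A2) and the bounds $|w_i-w_i^*|\le\Gamma$ and $|m_i-\hat m_i|\le1$, we get

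$$\sum_{i\in V_k}E|b_i|\le\Gamma\sqrt{\min(2D_Z,n_k)\min(D_Y,n_k)}.\tag{A3}$$

The three bounds add up to at most $2\Gamma g(n_k)$, and we sum over classes. Both inequalities in (5) follow from $\sum_k\sqrt{n_k}\le\sqrt{\chi n}$. ∎

### A.3 Proof of Theorem 2

**Part (a).** The greedy rule places unit $i$ in a class with index

$$k\le1+\sum_{t\in\mathcal N_i}(d_t-1)\le K\max_{t\in\mathcal N_i}d_t.$$

Every member of $V_k$ thus has some $t\in\mathcal N_i$ with $d_t\ge\lceil k/K\rceil$. These units $t$ are distinct for distinct members, so $n_k\le M(\lceil k/K\rceil)$. Since $g$ is nondecreasing,

$$\sum_kg(n_k)\le K\sum_{r=1}^dg(M(r))\le K\Psi\sum_{r=1}^d\frac1r\le K\Psi(1+\log d).$$

Lemma 1 and Theorem 1 complete the proof.

**Part (b).** Let $r$ attain the maximum in $\Psi$. Put $\mathcal T=\{t:d_t\ge r\}$ and $M=|\mathcal T|$. If each unit picks $h(i)$ uniformly from $\mathcal N_i$, the expected number of units with $h(i)\in\mathcal T$ is at least $rM/K$. Fix a map $h$ that achieves this number.

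Given binary variables $W_1,\dots,W_n$, define

$$y_i(o_i)=\begin{cases}W_{h(i)}&\text{if }c_i(o_i)>0,\\ 1-W_{h(i)}&\text{if }c_i(o_i)<0,\end{cases}$$

and set all other potential outcomes to zero. Then $n\tau=\text{constant}+\sum_t\omega_tW_t$, where

$$\omega_t=\sum_{i:\,h(i)=t}|c_i(o_i)|,\qquad \sum_{t\in\mathcal T}\omega_t\ge\frac{\gamma rM}{K}.$$

If $Z_t=1$, no unit with $h(i)=t$ has exposure $o_i$. The observed data are therefore a function of $Z$ and $(W_t:Z_t=0)$. Let $Q_Y$ be the law of $y$ when the $W_t$ are independent fair coins.

*The sampling term.* The law under which $H$ is constant and $Z\sim Q_Z$ is independent of $y\sim Q_Y$ belongs to $\mathcal P$. Condition on $Z$ and $(W_t:Z_t=0)$. Then $n\tau$ is a constant plus the symmetric variable $\sum_tZ_t\omega_t(W_t-\frac12)$. A symmetric variable has zero as a median. Khintchine's inequality and then Jensen's inequality give

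$$nE|\tilde\tau-\tau|\ge\frac{E\|(Z_t\omega_t)_t\|_2}{2\sqrt3}\ge\frac{\eta\|\omega\|_2}{2\sqrt3}\ge\frac{\eta\gamma\,r\sqrt M}{2\sqrt3\,K}.\tag{A4}$$

*The product term.* Put

$$\varepsilon=\tfrac12\sqrt{\min(D_Z,M)/M},\qquad \delta=\sqrt{\min(D_Y,M)/M}.$$

We construct two laws. Under both, $Z\sim Q_Z$, and the $W_t$ with $t\notin\mathcal T$ are fair coins independent of everything else.

- Under $P_0$, $H$ is constant. The $W_t$ with $t\in\mathcal T$ are independent of each other and of $Z$, with mean $(1+\delta\varepsilon)/2$.
- Under $P_1$, $H=(\sigma_t)_{t\in\mathcal T}$. Given $Z$, the $\sigma_t$ are independent signs with means $\varepsilon(1-2Z_t)$. Given $(Z,H)$, the $W_t$ with $t\in\mathcal T$ are independent with means $(1+\delta\sigma_t)/2$.

Both laws satisfy Assumptions 1 and 2. A coin with mean $(1+x)/2$ has divergence at most $x^2$ from a fair coin. By data processing, the outcome divergence in (3) is at most $M\delta^2\le D_Y$ under both laws. The treatment divergence is zero under $P_0$. Under $P_1$ it equals $I(Z;H)$, and

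$$I(Z;H)\le E\,\mathrm{KL}(P_{H\mid Z}\,\|\,\text{uniform})\le M\varepsilon^2\le D_Z.$$

Moreover,

$$P_1(z\mid H)\propto Q_Z(z)\prod_{t\in\mathcal T}\{1+\varepsilon\sigma_t(1-2z_t)\}.$$

The conditional odds of each treatment thus differ from those under $Q_Z$ by a factor of at most 3, and (1) holds with $\eta/3$. Hence $P_0,P_1\in\mathcal P$.

Under $P_1$ and given $Z$, the $W_t$ are independent, with mean $\{1+\delta\varepsilon(1-2Z_t)\}/2$ for $t\in\mathcal T$. This agrees with $P_0$ whenever $Z_t=0$. So the observed data have the same law under $P_0$ and $P_1$, whereas

$$n(E_0\tau-E_1\tau)=\delta\varepsilon\sum_{t\in\mathcal T}\omega_t\,Q_Z(Z_t=1)\ge\frac{\eta\gamma\,r}{2K}\sqrt{\min(D_Z,M)\min(D_Y,M)}.$$

Since $E_0\tilde\tau=E_1\tilde\tau$, the error under one of the two laws is at least $(E_0\tau-E_1\tau)/2$. Combining this with (A4) proves (b).

The same argument with $r=1$ and $h(i)=i$ gives a lower bound of order $g(n)/n$ with a $Q_Y$ under which the units are independent. ∎

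### A.4 Proof of Theorem 3

Conditional independence and Assumption 2 give $m_i(a)=E\{y_i(a)\mid H\}$. Put $\epsilon_i=Y_i-m_i(A_i)$. Then

$$n(\hat\tau-\tau_H)=\sum_iw_i(A_i)\epsilon_i+\sum_iR_i,$$

where

$$R_i=w_i(A_i)\{m_i(A_i)-\hat m_i(A_i)\}-\sum_ac_i(a)\{m_i(a)-\hat m_i(a)\}.$$

We have $E(R_i\mid\mathcal F_i)=b_i$. Within a class, the $R_i-b_i$ are martingale differences whose variances sum to at most $\Gamma^2D_Y$. Together with (A3), this gives

$$E\Big|\sum_iR_i\Big|\le\chi\Gamma\big(\sqrt{D_Y}+\sqrt{2D_ZD_Y}\big)=o(\sqrt n).$$

Given $(H,Z)$, the weights are fixed, because treatment forecasts use only treatments. The $\epsilon_i$ are then independent and centred, with $|\epsilon_i|\le1$. By the Berry–Esseen theorem, the conditional law of $S^{-1}\sum_iw_i(A_i)\epsilon_i$ is within a constant times $\Gamma/S$ of $N(0,1)$ in Kolmogorov distance. Since $\Gamma^2=o(n)$, we have $\Gamma/S\to0$ in probability. Hence $n(\hat\tau-\tau_H)/S$ converges to $N(0,1)$.

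Let $\tilde S^2=\sum_iw_i(A_i)^2\epsilon_i^2$. Given $(H,Z)$, it has mean $S^2$ and variance at most $\Gamma^2S^2$, so $\tilde S/S\to1$ in probability. By the triangle inequality and (2),

$$E(\hat S-\tilde S)^2\le\Gamma^2\chi D_Y=o(n).$$

Thus $\hat S/S\to1$ in probability, and Slutsky's lemma completes the proof. ∎

### A.5 Proof of Theorem 4

Fix the random partition. Let $V'$ be a subclass and let $\mathcal N'$ be the union of its neighbourhoods. For $i\in V'$, let $\tilde y_i(a)$ be the value of $y_i$ at the vector that equals $a$ on $\mathcal N_i$, zero on $\mathcal N'\setminus\mathcal N_i$, and $Z$ outside $\mathcal N'$.

The function $\tilde y_i$ is $\mathcal G_i$-measurable. The identity $P(A_i=a\mid\mathcal G_i)=p_i(a)$, the treatment part of Lemma 1, and (A2) do not use Assumption 1. Hence the variable

$$w_i(A_i)\tilde y_i(A_i)-\sum_ac_i(a)\tilde y_i(a)$$

has conditional variance at most $\Gamma^2$ given $\mathcal G_i$. Its conditional mean is at most $\Gamma\sqrt{2\,\mathrm{KL}(p_i\|q_i)}$ in absolute value. As in Appendix A.2, the sum of these variables over $V'$ has expected absolute value at most $\Gamma\sqrt{|V'|}\,(1+\sqrt{2D_Z})$. The total over the $\chi J$ subclasses is at most $\Gamma\sqrt{\chi Jn}\,(1+\sqrt{2D_Z})$.

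Replacing $\tilde y_i(a)$ with $y_i(a,Z_{-\mathcal N_i})$ changes the $i$th variable by at most $2\Gamma\sum_{t\in\mathcal N'\setminus\mathcal N_i}I_{it}$. A unit $t\notin\mathcal N_i$ lies in the neighbourhood of at most one member of the original class of $i$. That member shares a subclass with $i$ with probability $1/J$. The expected total change is therefore at most $2\Gamma n\bar I/J$. Dividing by $n$ gives the result. ∎

### A.6 Proof of Theorem 5

**Notation.** Fix $G$. Let $f_i(u,1)=e(X_i,u)$ and $f_i(u,0)=1-e(X_i,u)$. Let $\psi_{ij}(u,u')$ equal $\kappa(X_i,u;X_j,u')$ if $G_{ij}=1$, and $1-\rho_{ij}\kappa(X_i,u;X_j,u')$ otherwise. For a law $\nu$ on the trait space, put

$$T(z;\nu)=\int\prod_if_i(u_i,z_i)\prod_{i<j}\psi_{ij}(u_i,u_j)\prod_i\nu(du_i).$$

Bayes' rule gives $P(Z=z\mid G)=T(z;\mu)/\sum_{z'}T(z';\mu)$.

Write $\deg_i$ for the number of friends of $i$, and put

$$\beta_{ij}=\max(G_{ij},\rho_{ij}),\qquad \lambda_i=\eta^{1+\deg_i}4^{-\Lambda}.$$

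Since $1-\rho\ge4^{-\rho}$ on $[0,1/2]$,

$$0\le1-\psi_{ij}\le\beta_{ij},\qquad \lambda_i\le f_i\prod_{j\ne i}\psi_{ij}\le1.\tag{A5}$$

Define

$$B(G)=\frac1n\sum_v\frac1{\lambda_v}\prod_{j\ne v}\Big(1+\frac{2\beta_{vj}}{\lambda_j}\Big).$$

**Lemma 2 (Sampling lemma).** *For every $N$, there are $N$ trait values whose empirical measure $\mu_N$ satisfies*

$$\max_z|\log T(z;\mu_N)-\log T(z;\mu)|\le 2nB(G)/\sqrt N.$$

*Proof.* Draw the $N$ values independently from $\mu$. We replace $\mu$ with $\mu_N$ at one unit at a time. At step $v$, unit $j\neq v$ has law $\nu_j=\mu_N$ if $j<v$, and $\nu_j=\mu$ if $j>v$.

Fix $z$. Let $\pi$ be the probability measure on $u_{-v}$ whose density with respect to $\bigotimes_{j\ne v}\nu_j$ is proportional to the product of all factors not involving $v$. Put

$$\Phi(\nu)=\iint f_v(u,z_v)\prod_{j\ne v}\psi_{vj}(u,u_j)\,\nu(du)\,\pi(du_{-v}).$$

Step $v$ multiplies the integral defining $T$ by $\Phi(\mu_N)/\Phi(\mu)$. By (A5), both values of $\Phi$ lie in $[\lambda_v,1]$. The logarithm thus changes by at most $|\Phi(\mu_N)-\Phi(\mu)|/\lambda_v$.

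For a set $\mathcal S$ of units not containing $v$, and for $s\in\{0,1\}$, let

$$F_{\mathcal S,s}(u,u_{\mathcal S})=f_v(u,s)\prod_{j\in \mathcal S}\{1-\psi_{vj}(u,u_j)\}.$$

This function takes values in $[0,\beta_{\mathcal S}]$, where $\beta_{\mathcal S}=\prod_{j\in \mathcal S}\beta_{vj}$. The integrand of $\Phi$ equals $\sum_{\mathcal S}(-1)^{|\mathcal S|}F_{\mathcal S,z_v}$.

In the unnormalized density of $\pi$, the factors that involve some unit of $\mathcal S$ have a product between $\prod_{j\in \mathcal S}\lambda_j$ and 1. The remaining factors do not depend on $u_{\mathcal S}$. The marginal density of $u_{\mathcal S}$ under $\pi$, with respect to $\bigotimes_{j\in\mathcal S}\nu_j$, is therefore at most $\prod_{j\in \mathcal S}\lambda_j^{-1}$. It follows that

$$|\Phi(\mu_N)-\Phi(\mu)|\le\sum_{\mathcal S}\Big(\prod_{j\in \mathcal S}\lambda_j^{-1}\Big)\sum_{s=0}^1\int\Big|\int F_{\mathcal S,s}(u,u_{\mathcal S})\,(\mu_N-\mu)(du)\Big|\prod_{j\in \mathcal S}\nu_j(du_j).\tag{A6}$$

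The right side depends on neither $z$ nor $\pi$.

We now take its expectation over the sample. In the outer integral, each $u_j$ is either a uniformly chosen sample point or a fresh draw from $\mu$. Condition on the chosen indices and on $u_{\mathcal S}$. At most $|\mathcal S|$ sample points are then fixed, and they contribute at most $|\mathcal S|\beta_{\mathcal S}/N$ to the inner integral. The other sample points remain independent with law $\mu$. By a variance bound, their contribution has expected absolute value at most $\beta_{\mathcal S}/\sqrt N$. Each outer integral in (A6) thus has expectation at most

$$(1+|\mathcal S|)\,\beta_{\mathcal S}/\sqrt N\le2^{|\mathcal S|}\beta_{\mathcal S}/\sqrt N.$$

Summing over $s$, $\mathcal S$ and $v$ gives

$$E\max_z|\log T(z;\mu_N)-\log T(z;\mu)|\le 2nB(G)/\sqrt N.$$

Some realization of the sample satisfies the same bound. ∎

**Proof of (6).** The measure $\mu_N$ defines a model whose trait is uniform on $\{1,\dots,N\}$. Round its values of $\kappa$ and $e$ down to the grid. The logarithm of each factor $f_i$, and of each factor belonging to a tie, changes by at most $1/(n\eta)$. There are at most $nB(G)$ such factors, since $B(G)\ge n^{-1}\sum_v(1+\deg_v)$. The logarithm of each remaining factor changes by at most $2\rho_{ij}/n$. Altogether, rounding changes $\log T$ by at most $B(G)/\eta+\Lambda$.

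Normalizing $T$ at most doubles these errors. The mixture has at most $(n+1)^{2L^2N^2}$ members. Hence, for every $z$,

$$\log\frac{P(Z=z\mid G)}{Q_Z(z)}\le\frac{4nB(G)}{\sqrt N}+\frac{2B(G)}{\eta}+2\Lambda+2L^2N^2\log(n+1).$$

Since $B(G)\ge1$, the choice $N=\lceil(n/\log n)^{2/5}\rceil$ gives (6).

**The expectation of $B(G)$.** Expanding the product gives

$$B(G)=\frac1n\sum_v\sum_{\mathcal S\not\ni v}2^{|\mathcal S|}\prod_{j\in \mathcal S}\beta_{vj}\prod_{j\in \mathcal S\cup\{v\}}\lambda_j^{-1}.$$

Bound $\prod_{j\in \mathcal S\cup\{v\}}\eta^{-\deg_j}$ by the product of $\eta^{-2G_{jk}}$ over all pairs that meet $\mathcal S\cup\{v\}$. Given the traits, ties are independent with probabilities at most $\rho_{jk}$.

For $j\in \mathcal S$, the pair $\{v,j\}$ contributes $E(\beta_{vj}\eta^{-2G_{vj}}\mid U)\le2\eta^{-2}\rho_{vj}$. Every other pair contributes at most $\exp(\eta^{-2}\rho_{jk})$, and the weights of these pairs sum to at most $(|\mathcal S|+1)\Lambda$. The term for $(v,\mathcal S)$ therefore has expectation at most

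$$C_0^{|\mathcal S|+1}\prod_{j\in \mathcal S}\rho_{vj},\qquad C_0=4^{1+\Lambda}\eta^{-3}\exp(\Lambda\eta^{-2}).$$

Summing over $\mathcal S$ gives $E\,B(G)\le C_0\exp(C_0\Lambda)$.

**The rate.** Condition on $G$ and take $H$ constant. Each $P(Z_t=1\mid Z_{-t},G)$ is an average of values of $e$, so (1) holds. Lemma 1 applies with $D_Z$ equal to the right side of (6).

Since $P(\deg_i\ge k)\le\Lambda^k/k!$, all degrees are at most $2\log n/\log\log n$ with probability tending to one, uniformly over the models. On this event, $\Gamma=\bar c\,\eta^{-K}$ and $\chi\le K^2$ are at most $n^{o(1)}$. The second bound in (5) then gives

$$E\big(|\hat\tau-\tau|\ \big|\ G\big)\le n^{-1/10+o(1)}\sqrt{B(G)}.$$

Markov's inequality and the bound on $E\,B(G)$ complete the proof. ∎
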